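\documentclass[a4paper,10pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,lmodern}
\usepackage[colorlinks]{hyperref}
\calclayout

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bb}{\mathbf}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fr}{\mathfrak}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\QL}{\bar{\mathbf{Q}}_\ell}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

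\title{Almost Unipotent Elements and the Full Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex reductive group of rank $r$, with unipotent variety $\cU$ and opposed Borel subgroups $B_\pm = TU_\pm$.
Trinh conjectured that $x_+x_- \mapsto x_+x_-x_+^{-1}$ is a homotopy equivalence from $U_+U_- \cap gB_+$ to $\cU \cap gB_+$, and proved in type $A$ that the two varieties have the same weight-graded equivariant cohomology.
We show that this map is a homotopy equivalence, for every $G$ and every $g$, once $\cU$ is replaced by a tube around it, which may be arbitrarily thin.
In fact, the tube meets $gB_+$ in a manifold diffeomorphic to $(U_+U_- \cap gB_+) \times \bb{C}^r$.
It follows that Trinh's map always has a left homotopy inverse.
The same results hold for all positive braids, and they imply his theorem in all types and characteristics.
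\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

\subsection{}

Let $G$ be a connected reductive group over $\bb{C}$, of rank $r$.
Fix opposed Borel subgroups $B_\pm = TU_\pm$.
We write $W$ for the Weyl group, $\cB = G/B_+$ for the flag variety, $N$ for its dimension, and $\cU \subseteq G$ for the unipotent variety.
Complex varieties carry the analytic topology.

The subject of \cite{trinh_duality} is the map
\[
\Phi : U_+U_- \to \cU, \qquad \Phi(x_+x_-) = x_+x_-x_+^{-1}.
\]
It preserves each coset $gB_+$, so it restricts to maps
\[
\Phi_g : \cV_g = U_+U_- \cap gB_+ \longrightarrow \cU_g = \cU \cap gB_+.
\]
The source is smooth, while the target is often singular.
Trinh conjectured that $\Phi_g$ is a homotopy equivalence, and verified this in some cases of small rank.

Our main result is that the conjecture holds for all $G$ and $g$ if the eigenvalues are allowed to move slightly.
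We say that $D \subseteq \fr{t} = \mathrm{Lie}(T)$ is \emph{admissible} if it is a convex, $W$-stable, open neighborhood of $0$ on which $\exp$ is injective.
We then set $T^D = \exp(D)$ and define the \emph{tube}
\[
\cU^D = \{x \in G \mid \text{the semisimple part of $x$ is conjugate into $T^D$}\},
\qquad
\cU^D_g = \cU^D \cap gB_+.
\]
Small $W$-invariant balls are admissible, and the corresponding tubes shrink to $\cU$.

\begin{thm}\label{thm:main}
Let $D$ be admissible.
\begin{enumerate}
\item
The map $\Phi : U_+U_- \to \cU^D$ is a homotopy equivalence over $\cB$.
That is, it has a homotopy inverse such that the inverse and both homotopies preserve every coset $gB_+$.
In particular, $\Phi_g : \cV_g \to \cU^D_g$ is a homotopy equivalence for all $g \in G$.
\item
For all $g \in G$, the manifold $\cU^D_g$ is diffeomorphic to $\cV_g \times \bb{C}^r$.
\end{enumerate}
\end{thm}

Tubes can also be large.
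For $G = \GL_n$, the condition $|\mathrm{Im}(z_i)| < \pi$ defines an admissible set.
So the matrices in $gB_+$ with no negative real eigenvalue form a manifold diffeomorphic to $\cV_g \times \bb{C}^n$.
The hypothesis that $\exp$ be injective on $D$ is necessary; see \S\ref{subsec:sharp}.

Restricting the homotopy inverse from $\cU^D$ to $\cU$, we get one half of the original conjecture, with no thickening.

\begin{cor}\label{cor:retract}
There is a continuous map $\rho : \cU \to U_+U_-$ over $\cB$ such that $\rho \circ \Phi$ is homotopic to the identity over $\cB$.
Thus for all $G$ and $g$, the map $\Phi_g$ exhibits $\cV_g$ as a homotopy retract of $\cU_g$.
It is split injective on all homotopy groups and on integral homology.
\end{cor}

We do not prove the other half.
By Theorem \ref{thm:main}, it holds for $g$ exactly when the inclusion $\cU_g \subseteq \cU^D_g$ is a homotopy equivalence, and we make no claim that this always happens.
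In general, the map from $\cU^D_g$ to $T^D/W$ is neither proper nor smooth, so a retraction onto its central fiber $\cU_g$ is not automatic.

\subsection{}

To a positive braid $\beta$ of type $W$, Trinh attaches a variety $\cU(\beta)$ and a braid variety $\cX(\beta\Pi)$, where $\Pi$ is the full twist.
In \cite[\S 5.3]{trinh_duality}, he conjectures that they are homotopy equivalent, and asks for an explicit map between them.
In Section \ref{sec:flags}, we recall these varieties, define a $G$-equivariant morphism $\Phi_\beta : \cX(\beta\Pi) \to \cU(\beta)$, and define a tube $\cU^D(\beta) \supseteq \cU(\beta)$.

\begin{thm}\label{thm:braid}
Let $D$ be admissible, and let $\beta$ be any positive braid.
\begin{enumerate}
\item
The map $\Phi_\beta : \cX(\beta\Pi) \to \cU^D(\beta)$ is a homotopy equivalence.
Hence $\cX(\beta\Pi)$ is a homotopy retract of $\cU(\beta)$.
\item
The manifold $\cU^D(\beta)$ is diffeomorphic to $\cX(\beta\Pi) \times \bb{C}^r$.
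\end{enumerate}
\end{thm}

\subsection{}

The earlier results for general $g$ concern point counts and cohomology.
Over a finite field, Steinberg showed that $\cU$ and $U_+U_-$ have equally many points \cite{steinberg}.
Kawanaka refined this to $\cU_g$ and $\cV_g$ \cite{kawanaka}; see \cite{lusztig} for another proof, and \cite{tw} for an extension to partial Springer resolutions.

The map $\Phi$ is $B_+$-equivariant for conjugation on the target and for the action
\begin{equation}\label{eq:action}
tu \cdot x_+x_- = (tux_+t^{-1})(tx_-t^{-1}) \qquad (t \in T,\ u \in U_+)
\end{equation}
on the source.
So $\Phi_g$ is equivariant for $H_g = B_+ \cap gB_+g^{-1}$.
The main theorem of \cite{trinh_duality} states that in type $A$, the $H_g$-equivariant compactly-supported cohomologies of $\cU_g$ and $\cV_g$ have isomorphic associated graded spaces for the weight filtration.
Its proof goes through link homology \cite{trinh_hecke} and the Serre duality theorem of Gorsky--Hogancamp--Mellit--Nagakane \cite{ghmn}.
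That duality was the source of the restriction to type $A$.
It has since been proved for all Weyl groups by Ho--Li \cite{hl}, and for finite Coxeter groups by Sandvik \cite{sandvik}.

Theorem \ref{thm:main} lifts this cohomological statement to one about spaces.
We recover the former in the following stronger form, where the trace maps are those defined in Section \ref{sec:cohomology}.

\begin{cor}\label{cor:cohomology}
For all $g \in G$, the following hold.
\begin{enumerate}
\item
The trace $\rH^\ast_c(\cV_g, \bb{Z}[\frac{1}{|W|}]) \to \rH^\ast_c(\cU_g, \bb{Z}[\frac{1}{|W|}])$ is an isomorphism.
\item
The trace $\rH^\ast_c(U_+U_- \cap gU_+, \bb{Q}) \to \rH^\ast_c(\cU \cap gU_+, \bb{Q})$, for the smaller coset $gU_+$, is an isomorphism of mixed Hodge structures.
\item
Replace $G$ with its split form over any field $\bb{F}$ in which the prime $\ell$ is invertible, and take $g \in G(\bb{F})$.
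Then the trace gives Galois-equivariant isomorphisms $\rH^\ast_c(\cV_g, \QL) \simeq \rH^\ast_c(\cU_g, \QL)$ and $\rH^\ast_{c, H_g}(\cV_g, \QL) \simeq \rH^\ast_{c, H_g}(\cU_g, \QL)$.
For finite $\bb{F}$, they therefore preserve weights.
\end{enumerate}
\end{cor}

Part (1) is false with coefficients in $\bb{Z}$; see \S\ref{subsec:sl3}.

\subsection{}

The proof of Theorem \ref{thm:main}(1) is elementary.
We shrink the tube to a small neighborhood of $1 \in G$ by a flow that preserves all Bruhat cells.
The only possible obstruction to the flow at a point $e^X$ is a nilpotent covector that commutes with $X$, and such a covector pairs to zero with $X$.

The same mechanism lies behind the nilpotent singular support of character sheaves \cite{mv, ginzburg}, and Li--Nadler use invariant analytic neighborhoods to study sheaves with such support \cite{ln}.
Our use of a function invariant under a maximal compact subgroup is in the spirit of Kempf--Ness \cite{kn}.
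The diffeomorphisms come from Siebenmann's open collar theorem \cite{siebenmann}.

\section{Reductions}\label{sec:reductions}

In this section, we reduce Theorem \ref{thm:main}(1) to a statement about neighborhoods of the identity.
Fix an admissible set $D$.
Let $\fr{g}, \fr{b}_+, \fr{n}_\pm$ be the Lie algebras of $G, B_+, U_\pm$.
Let $\fr{g}^D \subseteq \fr{g}$ be the set of elements whose semisimple part is conjugate into $D$.
It is open, $G$-stable, and star-shaped about $0$.

\begin{lem}\label{lem:log}
For $X \in \fr{g}^D$, no eigenvalue of $\ad X$ lies in $2\pi i\bb{Z} \setminus \{0\}$.
The exponential is a biholomorphism $\fr{g}^D \to \cU^D$, and these manifolds are Stein.
\end{lem}

\begin{proof}
Suppose that $H \in D$ and $\alpha(H) \in 2\pi i\bb{Z} \setminus \{0\}$ for a root $\alpha$.
Then $H$ and $s_\alpha H = H - \alpha(H)\alpha^\vee$ are distinct points of $D$ with the same exponential, which is impossible.
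This proves the first claim.
It follows that $\exp$ is a local biholomorphism on $\fr{g}^D$, and that $H$ and $e^H$ have the same centralizer in $\fr{g}$ for $H \in D$.

If $e^Hu$ is a Jordan decomposition with $H \in D$, then $\log u$ commutes with $H$, so $e^Hu = \exp(H + \log u)$.
This gives surjectivity.
If $e^X = e^Y$ with $X, Y \in \fr{g}^D$, then the nilpotent parts of $X$ and $Y$ agree, and their semisimple parts have the same exponential.
The semisimple parts therefore commute.
After conjugation, both lie in $\fr{t}$, hence in $D$, so they agree as well.

Finally, $D$ is convex, so $D/W$ is Stein.
So is its preimage $\fr{g}^D$ under $\fr{g} \to \fr{t}/W$.
\end{proof}

Choose a maximal compact subgroup $K \subseteq G$ such that $T_c = K \cap T$ is maximal compact in $T$, and a regular dominant cocharacter $\lambda$.
Take a faithful representation of $G$ with a $K$-invariant Hermitian form, and an orthonormal basis of weight vectors ordered by $\lambda$.
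This realizes $G$ as a matrix group stable under conjugate transpose, in which $T$ is diagonal and $\fr{n}_+$ is strictly upper-triangular.
Let $\|X\|^2 = \tr(XX^\ast)$.

Let $A \subseteq T$ be the subgroup of elements with positive diagonal entries, and let $S = U_+A$.
Both groups are contractible.
For any subset $X \subseteq G$, we regard $S \times X$ as a space over $\cB$ via $(b, x) \mapsto bxB_+$.
We say that an inclusion $X' \subseteq X$ is \emph{good} if $S \times X' \to S \times X$ is a homotopy equivalence over $\cB$.
Homotopy equivalences over $\cB$ are the isomorphisms in a category, so good inclusions have the two-out-of-three property.

\begin{lem}\label{lem:good}
Let $X' \subseteq X \subseteq G$.
Suppose that there are homotopies $f_t : X \to X$ and $a_t : X \to S$, for $0 \leq t \leq 1$, such that
\[
f_0 = \id, \quad a_0 = 1, \quad f_t(X') \subseteq X', \quad f_1(X) \subseteq X', \quad f_t(x)B_+ = a_t(x)xB_+.
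\]
Then $X' \subseteq X$ is good.
\end{lem}

\begin{proof}
The maps $(b, x) \mapsto (ba_t(x)^{-1}, f_t(x))$ form a homotopy over $\cB$.
It starts at the identity, preserves $S \times X'$, and ends with image in $S \times X'$.
\end{proof}

For small $\delta > 0$, let
\[
U_-^\delta = \exp\{X \in \fr{n}_- \mid \|X\| < \delta\},
\qquad
Q_\delta = U_-^\delta \cdot \exp\{Z \in \fr{b}_+ \mid \|Z\| < \delta\}.
\]
The sets $Q_\delta$ form a basis of open neighborhoods of $1$ in $G$.

\begin{lem}\label{lem:box}
The inclusions $U_-^\delta \subseteq U_-$ and $U_-^\delta \subseteq Q_\delta$ are good.
So is $Q_{\delta'} \subseteq Q_\delta$ for $\delta' \leq \delta$.
\end{lem}

\begin{proof}
For $s \geq 1$ and $X \in \fr{n}_-$, we have $\|\Ad(\lambda(s))X\| \leq \|X\|/s$.
So Lemma \ref{lem:good} applies to the first inclusion, with
\[
a_t(x) = \lambda\big((1 + \|\log x\|/\delta)^t\big), \qquad f_t(x) = a_t(x)\,x\,a_t(x)^{-1}.
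\]
It applies to the second with $a_t = 1$ and $f_t(x_-e^Z) = x_-e^{(1 - t)Z}$.
The third follows by two-out-of-three.
\end{proof}

\begin{lem}\label{lem:reduce}
Suppose that $1$ has a basis of neighborhoods $P \subseteq G$ such that each inclusion $P \subseteq \cU^D$ is good.
Then Theorem \ref{thm:main}(1) holds.
\end{lem}

\begin{proof}
Choose $P, P'$ in this basis and $\delta, \delta'$ such that $Q_{\delta'} \subseteq P' \subseteq Q_\delta \subseteq P$.
The inclusions $Q_{\delta'} \subseteq Q_\delta$ and $P' \subseteq P$ are good.
So $S \times P' \to S \times Q_\delta$ has both a right and a left homotopy inverse over $\cB$.
Hence $P' \subseteq Q_\delta$ is good, and then so is $Q_\delta \subseteq P$.

Now every inclusion in the chain $U_-^\delta \subseteq Q_\delta \subseteq P \subseteq \cU^D$ is good.
Since $U_-^\delta \subseteq U_-$ is good, we conclude that $U_- \subseteq \cU^D$ is good.
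Consider the square of spaces over $\cB$
\[
\begin{array}{ccc}
S \times U_- & \longrightarrow & S \times \cU^D\\
\big\downarrow && \big\downarrow\\
U_+U_- & \xrightarrow{\ \Phi\ } & \cU^D
\end{array}
\]
whose vertical maps are $(x_+a, y) \mapsto x_+(aya^{-1})$, for $x_+ \in U_+$ and $a \in A$, and $(b, x) \mapsto bxb^{-1}$.
The square commutes.
The vertical maps are trivial bundles with contractible fibers $A$ and $S$, so they are homotopy equivalences over $\cB$.
The top map is one as well, and therefore so is $\Phi$.
\end{proof}

Lastly, the action of $u \in U_+$ identifies $\cV_g, \cU_g, \cU^D_g$ with $\cV_{ug}, \cU_{ug}, \cU^D_{ug}$.
So in statements about a single coset $gB_+$, we may take $g$ to be a lift $\dot{w}$ of some $w \in W$.

\section{Examples}\label{sec:examples}

\subsection{Tubes That Are Too Large}\label{subsec:sharp}

Let $D$ be a convex, $W$-stable, open neighborhood of $0$ on which $\exp$ is not injective, and define $\cU^D$ as before.
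A segment joining two points of $D$ with the same exponential maps to a loop in $\exp(D)$ that is not contractible in $T$.
So $\cU^D_1 = \exp(D)U_+$ is not simply connected, whereas $\cV_1 = U_+$.
Both parts of Theorem \ref{thm:main} fail for such $D$.

\subsection{Small Groups}\label{subsec:small}

Let $D$ be admissible.
For any $G$, we have $\cU^D_1 = T^DU_+ \simeq \cV_1 \times D$, and $D$ is diffeomorphic to $\bb{C}^r$.
This proves Theorem \ref{thm:main}(2) for $g \in B_+$, and in particular for tori.

Next, take $G = \SL_2$ and $g = \dot{w}_0$, where $w_0$ is the longest element of $W$.
Then
\[
gB_+ = \left\{\begin{pmatrix} 0 & -1/z\\ z & c \end{pmatrix} \,\middle|\, z \neq 0\right\}.
\]
Here $\cV_g \simeq \bb{C}^\times$ is the locus $c = 1$.
The tube is the locus $c \in \tr(T^D)$.
The set $\tr(T^D) \simeq D/W$ is a contractible open subset of $\bb{C}$, hence diffeomorphic to $\bb{C}$.
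So Theorem \ref{thm:main}(2) holds for $\SL_2$.

It also holds for $\PGL_2$.
Indeed, a set admissible for $\PGL_2$ is admissible for $\SL_2$, and Lemma \ref{lem:log} identifies the two tubes over $\cB$.

\subsection{The Group $\SL_3$}\label{subsec:sl3}

Take $G = \SL_3$ and $g = \dot{w}_0$.
After rescaling a coordinate, the equations in \cite[\S 3.3]{trinh_duality} give $\cV_g \simeq \bb{C}^\times \times \Sigma_1$ and $\cU_g \simeq \bb{C}^\times \times \Sigma_3$, where
\[
\Sigma_j = \{(z, a, c) \in \bb{C}^\times \times \bb{C}^2 \mid ac = (1 + z)^j\}.
\]
The locus $a = 0$ is a line, whose complement is a torus with coordinates $(z, a)$.
A small loop around the line has winding numbers $(0, j)$ in this torus.
By the long exact sequence, $\rH^i_c(\Sigma_j, \bb{Z})$ is $\bb{Z}$, $\bb{Z} \oplus \bb{Z}/j$, $\bb{Z}$ for $i = 2, 3, 4$, and vanishes otherwise.

Thus $\rH^\ast_c(\cU_g, \bb{Z})$ has $3$-torsion and $\rH^\ast_c(\cV_g, \bb{Z})$ has none.
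So Corollary \ref{cor:cohomology}(1) fails integrally, and the tube in Theorem \ref{thm:main}(2) cannot be replaced with $\cU_g \times \bb{C}^r$, even up to homeomorphism.

\section{A Flow on the Tube}\label{sec:flow}

\subsection{}

In this section, we verify the hypothesis of Lemma \ref{lem:reduce}.

\begin{lem}\label{lem:nu}
There is a smooth, proper function $\nu : \cU^D \to [0, \infty)$, invariant under conjugation by $K$ and vanishing only at $1$, such that
\[
\tfrac{d}{ds}\big|_{s = 1}\, \nu(e^{sX}) > 0 \quad\text{for all nonzero $X \in \fr{g}^D$}.
\]
\end{lem}

\begin{proof}
Using a partition of unity and averaging over $K$, choose a smooth, $K$-invariant function $\psi : \fr{g}^D \to [1, \infty)$ such that $\psi(X) \geq 1/\mathrm{dist}(X, \fr{g} \setminus \fr{g}^D)$.
By Lemma \ref{lem:log}, we can define
\[
\nu(e^X) = \|X\|^2 \int_0^1 t\,\psi(tX)\,dt.
\]
Then $\nu(e^{sX}) = \|X\|^2 \int_0^s t\,\psi(tX)\,dt$, whose derivative at $s = 1$ is $\|X\|^2\psi(X)$.

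It remains to check properness.
First, $\nu(e^X) \geq \|X\|^2/2$.
Second, suppose that $X_j \in \fr{g}^D$ converges to $X \notin \fr{g}^D$.
Then
\[
\psi(tX_j) \geq \frac{1}{\|tX_j - X\|} \longrightarrow \frac{1}{(1 - t)\|X\|},
\]
so $\nu(e^{X_j}) \to \infty$ by Fatou's lemma.
\end{proof}

The next lemma is the key step.
It says that away from $1$, the function $\nu$ has no critical point on any Bruhat cell.

\begin{lem}\label{lem:key}
If $x \in \cU^D$ and $x \neq 1$, then $d\nu_x$ does not vanish on the subspace $\fr{n}_+x + x\fr{b}_+$ of the tangent space at $x$.
\end{lem}

\begin{proof}
The real bilinear form $\langle Y, Z\rangle = \mathrm{Re}\tr(YZ)$ on $\fr{g}$ is invariant and nondegenerate.
For this form, $\fr{b}_+$ and $\fr{n}_+$ are each other's orthogonals, and the orthogonal of $\fr{k} = \mathrm{Lie}(K)$ consists of Hermitian matrices.
Define $\xi \in \fr{g}$ by $d\nu_x(xY) = \langle \xi, Y\rangle$ for all $Y \in \fr{g}$.
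Setting $\xi' = x\xi x^{-1}$, we also have $d\nu_x(Yx) = \langle \xi', Y\rangle$.

Suppose that $d\nu_x$ vanishes on $\fr{n}_+x + x\fr{b}_+$.
Then $\xi \in \fr{n}_+$ and $\xi' \in \fr{b}_+$.
As $\xi'$ is conjugate to $\xi$, it is nilpotent, so $\xi' \in \fr{n}_+$.
The $K$-invariance of $\nu$ gives
\[
\langle \xi' - \xi, Y\rangle = d\nu_x(Yx - xY) = 0 \quad\text{for all $Y \in \fr{k}$}.
\]
So $\xi' - \xi$ is both Hermitian and strictly upper-triangular.
Hence $\xi' = \xi$.

Write $x = e^X$ with $X \in \fr{g}^D$.
We have shown that $(e^{\ad X} - 1)\xi = 0$.
By Lemma \ref{lem:log}, the operator $(e^{\ad X} - 1)/\ad X$ is invertible, so $[X, \xi] = 0$.
Therefore the matrix $\xi X$ is nilpotent, and
\[
\tfrac{d}{ds}\big|_{s = 1}\, \nu(e^{sX}) = d\nu_x(xX) = \mathrm{Re}\tr(\xi X) = 0.
\]
This contradicts Lemma \ref{lem:nu}.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
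Since $\nu$ is proper and vanishes only at $1$, the sets $P_\epsilon = \{\nu < \epsilon\}$ form a basis of neighborhoods of $1$.
By Lemma \ref{lem:reduce}, it suffices to show that each inclusion $P_\epsilon \subseteq \cU^D$ is good.

Choose real bases $(Y_i)$ of $\fr{n}_+$ and $(Z_j)$ of $\fr{b}_+$.
By Lemma \ref{lem:key}, the smooth vector field
\[
v(x) = \sum_i d\nu_x(Y_ix)\,Y_ix + \sum_j d\nu_x(xZ_j)\,xZ_j
\]
satisfies $d\nu(v) > 0$ away from $1$.
Let $c : [0, \infty) \to [0, 1]$ be a smooth function equal to $0$ near $0$ and to $1$ on $[\epsilon/2, \infty)$.
Multiplying $v$ by $-c(\nu)/d\nu(v)$, we get a vector field of the form
\[
x \mapsto Y(x)x + xZ(x),
\]
with $Y : \cU^D \to \fr{n}_+$ and $Z : \cU^D \to \fr{b}_+$ smooth, along which $\nu$ has derivative $-c(\nu)$.
As $\nu$ is proper, its flow $\phi_s$ exists for all $s \geq 0$.

Define $u_s(x) \in U_+$ and $b_s(x) \in B_+$ by the linear differential equations
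\[
\tfrac{d}{ds}u_s = Y(\phi_s(x))\,u_s, \qquad \tfrac{d}{ds}b_s = b_s\,Z(\phi_s(x)), \qquad u_0 = b_0 = 1.
\]
The derivative of $u_s^{-1}\phi_s(x)b_s^{-1}$ vanishes, so $\phi_s(x) = u_s(x)\,x\,b_s(x)$.
Now set $f_t(x) = \phi_{t\nu(x)}(x)$ and $a_t(x) = u_{t\nu(x)}(x)$.
The maps $f_t$ do not increase $\nu$, and $\nu(f_1(x)) \leq \epsilon/2$ for all $x$.
So Lemma \ref{lem:good} applies.
\end{proof}

\section{Configurations of Flags}\label{sec:flags}

\subsection{}

We identify $\cB$ with the variety of Borel subgroups, and write $B \xrightarrow{w} B'$ when the pair $(B, B')$ has relative position $w$.
Write a positive braid as $\beta = \sigma_{s_1} \cdots \sigma_{s_k}$, with the $s_i$ simple reflections.
A \emph{gallery} will mean a chain
\[
B_\bullet = (B_0 \xrightarrow{s_1} B_1 \xrightarrow{s_2} \cdots \xrightarrow{s_k} B_k).
\]
With $\Pi = \sigma_{w_0}^2$, the varieties of \cite[\S 5.1]{trinh_duality} are
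\begin{align*}
\cU(\beta) &= \{(x, B_\bullet) \mid x \in \cU \text{ and } xB_0x^{-1} = B_k\},\\
\cX(\beta\Pi) &= \{(B', B_\bullet) \mid \text{$B'$ is opposed to both $B_0$ and $B_k$}\}.
\end{align*}
We define $\cU^D(\beta)$ like $\cU(\beta)$, but with $x \in \cU^D$.

The unipotent radical of $B'$ acts simply transitively on the Borels opposed to $B'$.
So we can define a $G$-equivariant morphism
\[
\Phi_\beta(B', B_\bullet) = (x, B_\bullet),
\]
where $x$ is the unique unipotent element of $B'$ such that $xB_0x^{-1} = B_k$.

\begin{proof}[Proof of Theorem \ref{thm:braid}(1)]
Both $\cX(\beta\Pi)$ and $\cU^D(\beta)$ are $G$-equivariant fiber bundles over $\cB$ via $B_0$.
Let $Y \simeq \bb{C}^k$ be the variety of galleries with $B_0 = B_+$, mapping to $\cB$ via $B_k$.
The fiber of $\cU^D(\beta)$ over $B_+$ is $Y \times_\cB \cU^D$.

In the fiber of $\cX(\beta\Pi)$, we can write $B' = x_+B_-x_+^{-1}$ and $x = x_+x_-x_+^{-1}$ for unique $x_\pm \in U_\pm$.
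Then $B_k$ corresponds to the coset $x_+x_-B_+$.
This identifies the fiber with $Y \times_\cB U_+U_-$, and identifies $\Phi_\beta$ on it with the pullback of $\Phi$.

Homotopy equivalences over $\cB$ are preserved by pullback.
So by Theorem \ref{thm:main}(1), the map $\Phi_\beta$ is a homotopy equivalence on fibers.
By the long exact sequence of homotopy groups and Whitehead's theorem, it is a homotopy equivalence on total spaces.
It factors through $\cU(\beta)$, which gives the retraction.
\end{proof}

\subsection{}\label{subsec:psi}

Let $\tilde{G} = \{(x, B') \in G \times \cB \mid x \in B'\}$, with its Grothendieck--Springer map $\gamma : \tilde{G} \to G$.
Let $\tilde{\chi} : \tilde{G} \to T$ send $(x, hB_-h^{-1})$ to the image of $h^{-1}xh$ in $B_-/U_- \simeq T$.
The open subset of $\tilde{G}$ where $B'$ is opposed to $B_+$ is isomorphic to $U_+U_- \times T$.
On it, $\tilde{\chi}$ is the second projection and $\gamma$ is
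\[
\Psi(x_+x_-, t) = x_+x_-tx_+^{-1}.
\]
This is a $B_+$-equivariant map over $\cB$, for the action \eqref{eq:action} on $U_+U_-$ and the trivial action on $T$.
We have $\Psi(-, 1) = \Phi$, and
\[
\Psi^{-1}(\cU) = U_+U_- \times \{1\}, \qquad \Psi^{-1}(\cU^D) = U_+U_- \times T^D.
\]

Let $D' \subseteq D$ be an open ball whose $W$-translates are pairwise disjoint, and let $T' = \exp(D')$.

\begin{lem}\label{lem:embed}
The map $\Psi$ induces open embeddings
\[
\cV_g \times T' \to \cU^D_g \quad\text{and}\quad \cX(\beta\Pi) \times T' \to \cU^D(\beta).
\]
Both are homotopy equivalences.
\end{lem}

\begin{proof}
No root vanishes at a point of $D'$, so by Lemma \ref{lem:log}, the elements of $T'$ are regular.
The $W$-translates of $T'$ are pairwise disjoint, as $\exp$ is injective on $D$.
So an element conjugate into $T'$ lies in exactly $|W|$ Borels, and exactly one of these gives a point of $\tilde{\chi}^{-1}(T')$.
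Thus $\Psi$ is injective on $U_+U_- \times T'$.
Being holomorphic between manifolds of equal dimension, it is an open embedding there.

The first map of the lemma is the fiber of this embedding over $gB_+$.
The second is obtained by pulling back to $Y$ and applying $G \times^{B_+} (-)$.
Contracting $T'$ to $1$ inside $T^D$, we see that these maps are homotopic to the first projection followed by $\Phi_g$, \emph{resp.}\ $\Phi_\beta$.
They are therefore homotopy equivalences.
\end{proof}

\section{Open Collars}\label{sec:collars}

\subsection{}

We will use the following case of the open collar theorem of \cite{siebenmann}.

\begin{thm}[Siebenmann]\label{thm:collar}
Let $E$ be a connected smooth manifold of dimension at least $5$ with compact boundary, such that $\partial E \to E$ is a homotopy equivalence.
Suppose that $E$ has a cofinal decreasing sequence of nonempty, connected neighborhoods of infinity $E_i$, such that each map $\pi_1(E_i) \to \pi_1(E)$ is an isomorphism.
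Then $E$ is diffeomorphic to $\partial E \times [0, \infty)$.
\end{thm}

To treat both diffeomorphisms at once, let $(V, M, n)$ be one of the triples
\[
(\cV_g,\ \cU^D_g,\ N + r), \qquad (\cX(\beta\Pi),\ \cU^D(\beta),\ N + r + k).
\]

\begin{lem}\label{lem:morse}
The variety $V$ is smooth, connected, and affine, of some dimension $d \geq n - r$.
The manifold $M$ has a proper Morse function $M \to [0, \infty)$ whose Hessian has at least $n$ positive eigenvalues at each critical point.
\end{lem}

\begin{proof}
The map $x_+x_- \mapsto x_+B_-x_+^{-1}$ identifies $\cV_g$ with the variety of Borels opposed to both $B_+$ and $gB_+g^{-1}$.
This is the intersection of two affine open subsets of $\cB$, so the claim holds with $d = N$.

The variety $\cX(\beta\Pi)$ is a homogeneous bundle over $G/T$ via $(B_0, B')$.
Its fiber is the affine open subset of $Y$ where $B_k$ is opposed to $B_-$.
This set is nonempty, since at each step of a gallery, all but one of the choices remain opposed to $B_-$.
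So the claim holds with $d = 2N + k$.

By Lemma \ref{lem:log}, the closed submanifolds $\cU^D_g \subseteq \cU^D$ and $M_0 = Y \times_\cB \cU^D \subseteq Y \times \cU^D$ are Stein.
In the respective cases, they have dimension $n$.
At a critical point of a strictly plurisubharmonic function in $n$ variables, the Hessian has at least $n$ positive eigenvalues.
So for $\cU^D_g$, we take a strictly plurisubharmonic Morse exhaustion.

For $\cU^D(\beta) = K \times^{T_c} M_0$, average a strictly plurisubharmonic exhaustion of $M_0$ over $T_c$.
This gives an exhaustion of $\cU^D(\beta)$ that is strictly plurisubharmonic on each fiber over $\cB$.
That property persists under a sufficiently small perturbation in the strong $C^2$ topology, so we may make the function Morse.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorems \ref{thm:main}(2) and \ref{thm:braid}(2)]
First suppose that $n \leq 2$.
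Then $G$ is a torus, $\SL_2$, or $\PGL_2$, and in the braid case, $k = 0$.
Cosets in these groups were treated in \S\ref{subsec:small}.
For $k = 0$, we have $V = K \times^{T_c} U_+$ and $M = K \times^{T_c} (T^DU_+) \simeq V \times D$.

Now suppose that $n \geq 3$.
Let $\varphi$ be the Morse function on $M$ from Lemma \ref{lem:morse}.
For each regular value $c$, the manifold $M$ is obtained from $\{\varphi \geq c\}$, up to homotopy, by attaching finitely many cells of dimension at least $3$.
Moreover, $M$ is connected, being homotopy equivalent to $V$.
Hence:
\begin{equation}\label{eq:end}
\text{$\{\varphi \geq c\}$ is connected, and $\pi_1(\{\varphi \geq c\}) \to \pi_1(M)$ is an isomorphism.}
\end{equation}

Embed $V$ in an affine space as a closed subvariety.
The squared distance from a generic point is a proper Morse function on $V$ with finitely many critical points, all of index at most $d$ \cite{af}.
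So a large sublevel set $V_0$ is a compact handlebody with handles of index at most $d$.
It is a deformation retract of $V$, and its interior is diffeomorphic to $V$.

Let $H$ be the product of $V_0$ with a closed $2r$-disk in $T'$, with corners rounded.
By Lemma \ref{lem:embed}, we may regard $H$ as a compact submanifold of $M$ of codimension $0$, such that $H \to M$ is a homotopy equivalence.
Reversing its handle decomposition shows that $H$ is obtained from $\partial H$ by attaching cells of dimension at least $d + 2r \geq 3$.
So $\partial H$ is connected, and $\pi_1(\partial H) \to \pi_1(H)$ is an isomorphism.

Let $E$ be the complement in $M$ of the interior of $H$.
It is connected, with boundary $\partial H$.
By van Kampen's theorem, $\pi_1(E) \to \pi_1(M)$ is an isomorphism.
Hence so is $\pi_1(\partial H) \to \pi_1(E)$.
By excision,
\[
\rH_\ast(E, \partial H; \bb{Z}[\pi_1(M)]) \simeq \rH_\ast(M, H; \bb{Z}[\pi_1(M)]) = 0.
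\]
Therefore $\partial H \to E$ is a homotopy equivalence.

By \eqref{eq:end}, the sets $\{\varphi \geq c\}$, for large regular values $c$, satisfy the remaining hypothesis of Theorem \ref{thm:collar}.
So $M$ is the union of $H$ and an open collar.
It is therefore diffeomorphic to the interior of $H$, and hence to $V \times \bb{C}^r$.
\end{proof}

\section{Compactly-Supported Cohomology}\label{sec:cohomology}

\subsection{}

In this section, we deduce Corollary \ref{cor:cohomology}.
All sheaf operations are derived.
Let $\Lambda$ be $\bb{Z}[\frac{1}{|W|}]$ or a field of characteristic zero.

The morphisms $\gamma$ and $\Psi$ of \S\ref{subsec:psi} are maps between smooth varieties of equal dimension, so they have trace maps $\gamma_\ast\Lambda \to \Lambda$ and $\Psi_!\Lambda \to \Lambda$.
The composition $\Lambda \to \gamma_\ast\Lambda \to \Lambda$ is multiplication by the degree $|W|$.
Thus $\Lambda$ is a direct summand of $\gamma_\ast\Lambda$.

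Restricting the trace of $\Psi$ to a subvariety $Z \subseteq \cU$, we get a map
\[
\rH^\ast_c(\Phi^{-1}(Z), \Lambda) \to \rH^\ast_c(Z, \Lambda).
\]
These are the traces in Corollary \ref{cor:cohomology}.
For $\Lambda = \bb{Q}$, they are morphisms of mixed Hodge structures, because the trace of $\Psi$ lifts to mixed Hodge modules.

We will use a standard stratification of $\gamma^{-1}(gB_+)$.
For $v \in W$, let
\[
R_v = \{B' \in \cB \mid B_+ \xrightarrow{v} B' \text{ and } gB_+g^{-1} \xrightarrow{v} B'\},
\]
and let $C_v \subseteq \gamma^{-1}(gB_+)$ be the stratum where $B_+ \xrightarrow{v} B'$.
For a point $(x, B')$ of $C_v$, we have $B' \in R_v$.
Conversely, for $B' \in R_v$, the elements of $B'$ that conjugate $B_+$ to $gB_+g^{-1}$ form a coset of $B' \cap B_+$.
That group is the product of a maximal torus and a unipotent group of dimension $N - \ell(v)$.
Therefore:
\begin{equation}\label{eq:bundle}
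\text{$(B', \tilde{\chi}) : C_v \to R_v \times T$ is a bundle of affine spaces of dimension $N - \ell(v)$.}
\end{equation}
The open stratum is $C_{w_0} = \cV_g \times T$.

\begin{prop}\label{prop:local}
For any local system $\cL$ of finite free $\Lambda$-modules on $gB_+$, the trace $\rH^\ast_c(\cV_g, \Phi_g^\ast\cL) \to \rH^\ast_c(\cU_g, \cL)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $q : T^D \to \Omega = T^D/W$ be the quotient map, and let $o = q(1)$.
The adjoint quotient restricts to a map $\chi : \cU^D_g \to \Omega$, whose fiber over $o$ is $\cU_g$.
The trace of $\Psi$ gives a morphism of complexes on $\Omega$,
\[
\tau : \cE = \chi_!\Psi_!\Psi^\ast\cL \longrightarrow \cE' = \chi_!\cL.
\]
We must show that the stalk of $\tau$ at $o$ is an isomorphism.

The source and target of $\Psi$ are smooth over $\cB$.
So its trace restricts to the trace of the map of manifolds $\cV_g \times T^D \to \cU^D_g$.
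Under Poincar\'e duality, $R\Gamma_c(\Omega, \tau)$ is the pushforward along this map on homology with local coefficients.
By Theorem \ref{thm:main}(1), it is an isomorphism.

The space $\Omega \simeq D/W$ is a connected open subset of $\fr{t}/W \simeq \bb{C}^r$.
Let $\theta \in \rH^{2r}_c(\Omega, \Lambda)$ be its orientation class.
For any complex $\cF$ on $\Omega$, there are natural maps
\begin{equation}\label{eq:zigzag}
\cF_o \longleftarrow R\Gamma(\Omega, \cF) \xrightarrow{\ \cup\,\theta\ } R\Gamma_c(\Omega, \cF)[2r].
\end{equation}
They are isomorphisms for $\cF = q_\ast\Lambda$, because $T^D \simeq \bb{R}^{2r}$, the fiber $q^{-1}(o)$ is a point, and $q$ is proper of degree $|W|$.
So they are isomorphisms on the thick subcategory generated by $q_\ast\Lambda$.
It remains to show that this subcategory contains $\cE$ and $\cE'$.

By \eqref{eq:bundle} and the contractibility of $T^D$, the restriction of $\gamma^\ast\cL$ to the part of $C_v$ over $T^D$ is pulled back from $R_v$.
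Its compactly-supported pushforward to $T^D$ is thus a constant complex with finitely generated cohomology.
Applying $q_\ast$ gives an object of the subcategory.
For $v = w_0$, this object is $\cE$.
The complex $\chi_!\gamma_\ast\gamma^\ast\cL$ is an iterated extension of these objects over all $v$, and $\cE'$ is a direct summand of it.
\end{proof}

The case of constant $\cL$ is Corollary \ref{cor:cohomology}(1).

\subsection{}

To pass to cosets of $U_+$, we use the fact that the Mellin transform on a torus is conservative, due to Gabber--Loeser in the $\ell$-adic setting \cite{gl}.
We include the short proof.

\begin{lem}\label{lem:mellin}
Let $\cF$ be a bounded, algebraically constructible complex of $\bb{C}$-vector spaces on a complex torus.
If $\cF \otimes \cL$ has no compactly-supported cohomology for every local system $\cL$ of rank one, then $\cF = 0$.
\end{lem}

\begin{proof}
Write the torus as $T_1 \times \bb{C}^\times$.
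By induction on the rank, the compactly-supported pushforward of $\cF \otimes \cL$ to $T_1$ vanishes for each $\cL$.
Passing to fibers, we reduce to the torus $\bb{C}^\times$.

Let $\mathcal{G}$ be a cohomology sheaf of $\cF$.
For generic $\cL$, we have $\rH^2_c(\mathcal{G} \otimes \cL) = 0$ for all such $\mathcal{G}$.
The hypercohomology spectral sequence then degenerates, so $\rH^0_c$ and $\rH^1_c$ vanish too.
The vanishing of $\rH^0_c$ means that each stalk of $\mathcal{G}$ injects into the nearby stalks.
The vanishing of the Euler characteristic then forces all stalks to have the same dimension.
So $\mathcal{G}$ is a local system.

If $\cF \neq 0$, let $\mathcal{G}$ be its top nonzero cohomology sheaf, and choose $\cL$ so that $\mathcal{G} \otimes \cL$ has nonzero coinvariants.
Then $\rH^2_c(\mathcal{G} \otimes \cL)$ is nonzero and survives in the spectral sequence, a contradiction.
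\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cohomology}(2)]
Let $\mu : \cU_g \to gB_+/U_+ \simeq T$ be the projection, and let $\cF$ be the cone of the trace $\mu_!\Phi_{g, !}\bb{C} \to \mu_!\bb{C}$.
By Proposition \ref{prop:local}, it satisfies the hypothesis of Lemma \ref{lem:mellin}, so it vanishes.
Now take the stalk at $gU_+$, noting that $\Phi$ preserves cosets of $U_+$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Corollary \ref{cor:cohomology}(3)]
We may assume that $g = \dot{w}$.
Then all of the varieties above, the trace maps, and the bundles \eqref{eq:bundle} are defined over $\bb{Z}[\frac{1}{\ell}]$, compatibly with base change.
Call a scheme over this ring \emph{lisse} if the compactly-supported pushforward of $\QL$ to the base has lisse cohomology sheaves.

The schemes $R_v$ are lisse, by Deodhar's induction \cite{deodhar}.
To see this, let $F_j(y)$ be the scheme of chains from $B_+$ to $\dot{y}B_+\dot{y}^{-1}$ of type $(s_1, \ldots, s_j)$, and consider the penultimate Borel.
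If $ys_j > y$, then $F_j(y) \simeq \bb{A}^1 \times F_{j - 1}(ys_j)$.
Otherwise, $F_j(y)$ is the union of a closed copy of $F_{j - 1}(ys_j)$ and an open copy of $\bb{G}_m \times F_{j - 1}(y)$.
So each $F_j(y)$ is lisse.
The scheme $R_v$ has this form, for a reduced word for $v$ followed by its reverse.

In particular, $\cV_g \simeq R_{w_0}$ is lisse.
By \eqref{eq:bundle}, so is $\gamma^{-1}(\cU_g)$.
Since $\QL$ is a direct summand of $\gamma_\ast\QL$, so is $\cU_g$.
The trace therefore gives maps between lisse sheaves on the connected scheme $\mathrm{Spec}\,\bb{Z}[\frac{1}{\ell}]$.
By part (1) and the comparison theorem, they are isomorphisms at the complex point, hence at every point.
This gives the first isomorphism, compatibly with the Galois action.

Finally, the trace is $H_g$-equivariant, so it defines a morphism in the $H_g$-equivariant derived category of a point.
Such a morphism is invertible as soon as it is invertible after forgetting the action.
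This gives the second isomorphism.
\end{proof}

\end{document}
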